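\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\repname}{}
\newtheorem*{repthm}{\repname}
\newenvironment{restated}[1]{\renewcommand{\repname}{Theorem \ref{#1}}\begin{repthm}}{\end{repthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\LFf}{\mathrm{LF}_{\mathrm{fin}}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\crnp}{c_{\mathrm{RNP}}}
\newcommand{\ex}{\mathbf{e}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
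\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Local and Compact Determination of RNP Embeddability]{Local and Compact Determination of Embeddability into Radon-Nikod\'ym Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an operator on the Lipschitz free space over a complete metric space factors through a space with the Radon-Nikod\'ym property (RNP) whenever it does so locally. We deduce that the optimal distortion of a complete, locally separable metric space into RNP spaces equals the supremum of its local distortions. In contrast, we construct a complete separable metric space that biLipschitz embeds into no RNP space, although all of its compact subsets embed with distortion at most $1+\eps$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
An \emph{RNP space} is a Banach space with the \emph{Radon-Nikod\'ym property}, meaning that its Lipschitz curves are differentiable almost everywhere. The standard obstructions to biLipschitz embeddability into RNP spaces come from differentiation \cite{CK} or from martingales \cite{O}, and they can be observed on small compact pieces of a metric space. This led Gartland to the following two questions \cite[Questions 1.1 and 1.2]{G}.

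\begin{question}\label{q:local}
Is biLipschitz embeddability into RNP spaces a local property of complete metric spaces?
\end{question}

\begin{question}\label{q:compact}
Is it determined by the compact subsets?
\end{question}

The main theorem of \cite{G} is a step in this direction. It gives the RNP for the Lipschitz free space $\LF(X)$ when $X$ is $n$-discrete, a quantitative form of discreteness. Aliaga, Gartland, Petitjean and Proch\'azka then proved that, for complete $X$, the space $\LF(X)$ has the RNP exactly when $\LF(K)$ has it for all compact $K\sbs X$, and exactly when $X$ is purely 1-unrectifiable \cite[Theorem C and Section 4]{AGPP}. This settles when $\LF(X)$ itself can serve as the target. It gives no embedding once $X$ contains a single nonconstant rectifiable curve.

Our first result extends the theorem of \cite{G} and the compact determination theorem of \cite{AGPP} from the identity of $\LF(X)$ to arbitrary operators. It places no restriction on the curves in $X$. For $U\sbs X$, we write $\LF(U)$ for the closed span of $\{\delta_p\}_{p\in U}$ in $\LF(X)$.

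\begin{restated}{thm:factor}
Let $X$ be a complete metric space and $T:\LF(X)\to V$ a bounded operator. The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ factors through an RNP space.
\item[(b)] Each point of $X$ has a neighborhood $U$ such that $T|_{\LF(U)}$ factors through an RNP space.
\item[(c)] $T=QS$ for bounded operators $Q,S$ such that $\overline{S(\LF(K))}$ has the RNP for every compact $K\sbs X$.
\end{enumerate}
\end{restated}

When $T$ is the identity, (b)$\Rightarrow$(a) covers all complete discrete spaces, and (c)$\Rightarrow$(a) is compact determination of the RNP. To state the application to embeddings we need a definition.

\begin{definition}
The \textbf{RNP distortion} $\crnp(X)\in[1,\infty]$ is the infimum of the numbers $D\geq1$ for which there is a map $h$ from $X$ into an RNP space with
\begin{equation}\label{eq:distortion}
D^{-1}d(x,y)\leq\|h(x)-h(y)\|\leq d(x,y)\qquad(x,y\in X).
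\end{equation}
\end{definition}

\begin{restated}{thm:local}
If $X$ is complete and locally separable, then
$$\crnp(X)=\sup_{p\in X}\ \lim_{r\to0}\crnp(B_r(p)).$$
\end{restated}

In particular, if $X$ is complete and locally compact, which is the setting of \cite{G}, then $\crnp(X)$ is the supremum of $\crnp(K)$ over compact $K\sbs X$. As another example, the quotient of a separable RNP space by a discrete subgroup embeds into RNP spaces with distortion arbitrarily close to $1$.

The supremum in Theorem \ref{thm:local} can be infinite when all of its terms are finite, even for proper spaces (Proposition \ref{prop:proper}). So both questions have a negative answer as posed, and the substantial versions are those in which the distortions are uniformly bounded. Theorem \ref{thm:local} answers this version of Question \ref{q:local} positively for locally separable spaces. In view of \cite{AGPP}, one might expect the same for Question \ref{q:compact}. Our last result shows that this fails.

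\begin{restated}{thm:compact}
For every $\eps>0$ there is a complete separable metric space $X$ with $\crnp(X)=\infty$ and $\crnp(K)\leq1+\eps$ for every compact $K\sbs X$.
\end{restated}

The main tool for Theorem \ref{thm:factor} is a tower of seminorms, each of which controls the localizations of the previous one. The localizing functions come from Lemma \ref{lem:ordinal}, which works in any metric space. We do not know whether local separability can be dropped from Theorem \ref{thm:local}.

\subsection{Related Work}
Ghoussoub and Johnson \cite{GJ} showed that a Radon-Nikod\'ym operator need not factor through an RNP space. Flores, Jung, Lancien, Petitjean, Proch\'azka and Quilis \cite{FJLPPQ} determined which linearizations $\LF(X)\to\LF(Y)$ of Lipschitz maps are Radon-Nikod\'ym operators. That property does not by itself provide the RNP target needed for an embedding.

Several of our ingredients have known ancestors. The gliding hump in Lemma \ref{lem:small} and the passage to a compact set that follows it adapt arguments from \cite{K,ANPP,AGPP}. The reduction to bounded spaces is Kalton's \cite[Lemma 4.2]{K}. Lemma \ref{lem:approx} is in the spirit of Aharoni's embedding \cite{A}, and Proposition \ref{prop:proper} is a variant of the usual argument for Laakso spaces \cite{CK,O}. Lemma \ref{lem:flatten} follows Bate \cite[Section 3]{B} and \cite[Section 2]{AGPP}. The sets $E_k$ in Section \ref{sec:compact} are modeled on Erd\H{o}s' space \cite{E}.

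\section{Preliminaries, Notation, Conventions}
Banach spaces are real, and $\mathbb C$ is regarded as $\R^2$. Balls $B_r(p)$ are closed. We write $\supp\varphi:=\{\varphi\neq0\}$, without taking the closure, and call two functions \textbf{disjoint} if their supports are disjoint. When two points $x,x'$ are under discussion, $\Delta F$ means $F(x)-F(x')$.

A curve $\gamma:[0,1]\to V$ is \textbf{representable} if $\gamma(t)=\int_0^tf$ for a Bochner integrable $f$. In that case $\gamma$ is differentiable almost everywhere and its variation $\Var(\gamma)$ equals $\|f\|_1$. Hence, among curves starting at $0$, the representable ones form a vector space that is closed under convergence in variation. We use the following standard facts (see \cite{DU}, and \cite{TU} for $L_2$).
\begin{itemize}
\item In an RNP space, every absolutely continuous curve starting at $0$ is representable, and every nonempty bounded set has slices of arbitrarily small diameter.
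\item The RNP passes to closed subspaces and to countable $\ell_1$-sums. It also passes from $V$ to $L_2(\Omega;V)$ for any probability space $\Omega$.
\end{itemize}

Let $X$ have basepoint $0$. Recall from \cite{W} that $\LF(X)^*=\Lip_0(X)$, and that each Lipschitz map $f$ into a Banach space with $f(0)=0$ has a bounded linearization $\delta_p\mapsto f(p)$. The linear span of $\{\delta_p\}_{p\in U}$ is denoted $\LFf(U)$.

\begin{definition}
A seminorm $q$ on $\LFf(U)$ is \textbf{bounded} if $q\leq C\|\cdot\|$ for some $C$. We write $V_q$ for the completion of $\LFf(U)/\ker q$, and call a bounded $q$ an \textbf{RNP seminorm} if $V_q$ has the RNP. A bounded seminorm on $\LFf(X)$ is \textbf{compactly RNP} if its restriction to $\LFf(K)$ is an RNP seminorm for every compact $K$.
\end{definition}

An operator $T$ on $\LF(U)$ factors through an RNP space if and only if $\|T\cdot\|$ is dominated on $\LFf(U)$ by an RNP seminorm. If the $r_n$ are RNP seminorms and the $S_n$ are linear maps, then $\sum_nr_n(S_n\cdot)$ is an RNP seminorm provided it is bounded, since its completion embeds into an $\ell_1$-sum.

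For a function $\varphi$ and $\mu=\sum a_p\delta_p$, set $\varphi\mu:=\sum a_p\varphi(p)\delta_p$. Suppose that the functions $\varphi_l:X\to[0,1]$ are $L_l$-Lipschitz, that $\supp\varphi_l\sbs B_{R_l}(0)$, and that each point lies in at most $n$ of the supports. Then
\begin{equation}\label{eq:mult}
\sum_l\|\varphi_l\mu\|\leq2n\sup_l(1+L_lR_l)\,\|\mu\|.
\end{equation}
Indeed, if $g_l\in B_{\Lip_0(X)}$, then $\varphi_lg_l$ is $(1+L_lR_l)$-Lipschitz, and at most $2n$ terms contribute to any increment of $\sum\varphi_lg_l$.

\section{Finitary Families of Lipschitz Functions}
Fix a metric space $X$. This section constructs the functions used in Theorems \ref{thm:factor} and \ref{thm:local}.

\begin{lemma}\label{lem:partition}
For any open cover of $X$, there is a family of Lipschitz functions $\theta_\alpha:X\to[0,1]$ whose supports are locally finite and refine the cover, and which satisfies either prescribed one of the following:
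\begin{enumerate}
\item[(i)] $\sum_\alpha\theta_\alpha=1$;
\item[(ii)] the interiors of the sets $\{\theta_\alpha=1\}$ cover $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Case (i) is Frol\'ik's theorem \cite[Theorem 1]{F}; see also \cite[Section 5]{Gu}. For (ii), take a locally finite open refinement $(U_i)$. Let $u_i:=\min\{1,\dist(\cdot,X\setminus U_i)\}$ and $u:=\sup_iu_i$, a positive continuous function. For $n\geq0$ put $\theta_{i,n}:=\min\{1,2^{n+1}u_i,(2-2^{n-1}u)_+\}$. This function vanishes outside $U_i\cap\{u<2^{2-n}\}$ and equals $1$ on the open set $\{u_i>2^{-n-1},\,u<2^{1-n}\}$. These open sets cover $X$.
\end{proof}

\begin{definition}
A family of functions on $X$ is \textbf{finitary} if each point has a neighborhood on which the family has only finitely many distinct restrictions.
\end{definition}

A finitary family has only finitely many restrictions to any compact set. The products of members of two finitary families again form a finitary family.

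Well-order $X=\{p_\xi\}_{\xi<\kappa}$. For $\xi\leq\kappa$, set
$$d_\xi(x):=\min\Big\{1,\inf_{\eta<\xi}d(x,p_\eta)\Big\}.$$
For each $x$, the map $\xi\mapsto d_\xi(x)$ is nonincreasing and continuous in the order topology, with $d_0=1$ and $d_\kappa=0$.

\begin{lemma}\label{lem:ordinal}
For $0<a<b<1$, there is a finitary, uniformly Lipschitz family of functions $\varphi_\xi^{a,b}:X\to[0,1]$, $\xi\leq\kappa$, such that $\varphi_\xi^{a,b}=1$ on $\{d_\xi\leq a\}$ and $\varphi_\xi^{a,b}=0$ on $\{d_\xi\geq b\}$.
\end{lemma}

\begin{proof}
Put $\eps:=(b-a)/2$ and $d_{\kappa+1}:=-1$. For $\eta,\xi\leq\kappa$ define
$$v_\eta:=d_\eta+\eps(d_\eta-d_{\eta+1}),\qquad u_\xi:=\sup_{\xi\leq\eta\leq\kappa}v_\eta.$$
These functions are $3$-Lipschitz, and $d_\xi\leq u_\xi\leq d_\xi+\eps$. It suffices to show that $\{u_\xi\}$ is finitary, for then we may take $\varphi_\xi^{a,b}:=\min\{1,(b-u_\xi)_+/\eps\}$.

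Fix $x$ and write $a_\lambda:=d_\lambda(x)-d_{\lambda+1}(x)$. For each $\lambda\leq\kappa$ with $a_\lambda>0$, the set
$$I_\lambda:=\{\eta\leq\lambda:d_\eta(x)<d_\lambda(x)+\eps a_\lambda/4\}$$
is open in $[0,\kappa]$. These sets cover $[0,\kappa]$: given $\eta$, the least $\lambda\geq\eta$ with $a_\lambda>0$ exists because $a_\kappa=1$, and it satisfies $d_\lambda(x)=d_\eta(x)$. By compactness there is a finite subcover $(I_\lambda)_{\lambda\in\Lambda}$.

If $\eta\in I_\lambda$ and $\eta<\lambda$, then $a_\eta<\eps a_\lambda/4$, so $v_\eta(x)\leq v_\lambda(x)-\eps a_\lambda/2$. Hence $x$ has a neighborhood on which $v_\eta\leq v_\lambda$ for all $\lambda\in\Lambda$ and $\eta\in I_\lambda$. On this neighborhood, $u_\xi=\max\{v_\lambda:\lambda\in\Lambda,\ \lambda\geq\xi\}$, which leaves finitely many possibilities.
\end{proof}

The next lemma is the only place where local separability is used.

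\begin{lemma}\label{lem:approx}
Assume $X$ is locally separable. Let $\eps>0$, and let $r:X\to(0,\infty)$ be $\eps$-Lipschitz. To each $g\in B_{\Lip_0(X)}$ one can assign a $(1+2\eps)$-Lipschitz function $\tilde g$ with $|\tilde g-g|\leq r$, so that the family $\{\tilde g\}$ is finitary.
\end{lemma}

\begin{proof}
The space $X$ is a disjoint union of open separable sets \cite[4.4.F]{En}. Fix one of them, $X'$, and replace $r$ on $X'$ by $\min\{r,\eps\dist(\cdot,X\setminus X')\}$. Let $(x_i)$ be dense in $X'$. Let $a_i$ be the largest multiple of $r(x_i)$ not exceeding $g(x_i)$; as $g$ varies, $a_i$ takes finitely many values. On $X'$ define
$$g_n^+:=\min_{i\leq n}\big(a_i+r(x_i)+d(\cdot,x_i)\big),\qquad g_n^-:=\max_{i\leq n}\big(a_i-d(\cdot,x_i)\big),$$
$$\tilde g:=\inf_n\max\{g_n^+-r,\ g_n^-+r\}.$$
Then $g_n^-\leq g\leq g_n^+$. So $\tilde g\geq g-r$, and $\tilde g$ is $(1+\eps)$-Lipschitz on $X'$.

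The open sets $O_i:=\{r(x_i)+2d(\cdot,x_i)<2r\}$ cover $X'$. On $O_i$ and for $n\geq i$, the maximum above equals $g_n^-+r$, which is nondecreasing in $n$. Thus on $O_i$ we have $\tilde g\leq g+r$, and $\tilde g$ is determined by $a_1,\dots,a_i$. Finally, if $x,y$ lie in different pieces, then $r(x),r(y)\leq\eps d(x,y)$, so $|\tilde g(x)-\tilde g(y)|\leq(1+2\eps)d(x,y)$.
\end{proof}

\section{Factorization through RNP Spaces}
We now prove the first theorem of the introduction.

\begin{theorem}\label{thm:factor}
Let $X$ be a complete metric space and $T:\LF(X)\to V$ a bounded operator. The following are equivalent.
\begin{enumerate}
\item[(a)] $T$ factors through an RNP space.
\item[(b)] Each point of $X$ has a neighborhood $U$ such that $T|_{\LF(U)}$ factors through an RNP space.
\item[(c)] $T=QS$ for bounded operators $Q,S$ such that $\overline{S(\LF(K))}$ has the RNP for every compact $K\sbs X$.
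\end{enumerate}
\end{theorem}

Condition (c) says that $\|T\cdot\|$ is dominated by a compactly RNP seminorm. The implication (a)$\Rightarrow$(b) is trivial.

\subsection{Two Reductions}
\begin{proof}[Proof of (b)$\Rightarrow$(c)]
By Lemma \ref{lem:partition}(i), there is a locally finite Lipschitz partition of unity $(\theta_\alpha)$ with the following property. Each $U_\alpha:=\supp\theta_\alpha$ is bounded, and there is an RNP seminorm $r_\alpha\geq\|T\cdot\|$ on $\LFf(U_\alpha)$. Choose $c_\alpha>0$ with $c_\alpha r_\alpha(\theta_\alpha\mu)\leq\|\mu\|$ for all $\mu$, and set
$$q(\mu):=\|T\mu\|+\sup_\alpha c_\alpha r_\alpha(\theta_\alpha\mu).$$
A compact set $K$ meets only finitely many $U_\alpha$, and $\|T\mu\|\leq\sum_\alpha r_\alpha(\theta_\alpha\mu)$. So on $\LFf(K)$, the seminorm $q$ is equivalent to this finite sum, which is an RNP seminorm.
\end{proof}

It is enough to prove (c)$\Rightarrow$(a) for bounded $X$. Indeed, that case gives RNP seminorms $r_n\geq\|T\cdot\|$ on $\LFf(B_{2^{n+1}}(0))$ for $n\in\Z$. Replace $r_n$ by the equivalent seminorm $\|T\cdot\|+\eps_nr_n$, with $\eps_n$ small enough that it is at most $(\|T\|+1)\|\cdot\|$. The functions $\Lambda_n(x):=(1-|\log_2d(x,0)-n|)_+$ are $3\cdot2^{-n}$-Lipschitz and sum to $1$ on $X\setminus\{0\}$. By \eqref{eq:mult}, $\sum_nr_n(\Lambda_n\mu)$ is bounded. It is therefore an RNP seminorm, and it dominates $\|T\mu\|$.

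For the rest of the section, \textbf{assume that $X$ is bounded and complete}, and fix a compactly RNP seminorm $q_0\geq\|T\cdot\|$.

\subsection{The Tower of Seminorms}
Enumerate the pairs of rationals $0<a<b<1$. Let $\Phi_m$ consist of all products of at most $m$ functions of the form $\varphi_\xi^{a,b}$ or $1-\varphi_\xi^{a,b}$, where $(a,b)$ is among the first $m$ pairs. We include the empty product $\mathbf 1$. Each $\Phi_m$ is finitary and uniformly Lipschitz, and $\Phi:=\bigcup_m\Phi_m$ is closed under products. Define
$$q_{m+1}(\mu):=\sup\Big\{\sum_lq_m(\varphi_l\mu):\varphi_1,\dots,\varphi_n\in\Phi_m\text{ pairwise disjoint}\Big\}.$$
Then $q_{m+1}\geq q_m$, and each $q_m$ is bounded by \eqref{eq:mult}. Each $q_m$ is also compactly RNP, by induction. Indeed, if $\psi_1,\dots,\psi_n$ are the restrictions of $\Phi_m$ to a compact set $K$, then $q_{m+1}$ is equivalent to $\sum_lq_m(\psi_l\,\cdot)$ on $\LFf(K)$.

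Choose $c_m>0$ so that $q:=\sum_{m\geq0}c_mq_m$ is bounded. Then $T$ factors through $V_q$, and we will show that $V_q$ has the RNP.

Let $\gamma:[0,1]\to V_q$ be Lipschitz with $\gamma(0)=0$. The space $V_q$ is a subspace of a weighted $\ell_1$-sum of the spaces $V_{q_j}$. In such a sum, the variation of a curve is the weighted sum of the variations of its coordinates. It therefore suffices to show that each coordinate of $\gamma$ is representable. \textbf{Fix $j$.}

For $\chi\in\operatorname{span}\Phi$, multiplication by $\chi$ extends to a bounded operator $M_\chi:V_q\to V_{q_j}$. The $j$th coordinate of $\gamma$ is $M_{\mathbf1}\gamma$. Define a seminorm on $\operatorname{span}\Phi$ by $N(\chi):=\Var(M_\chi\gamma)$. If $m\geq j$ and the functions $\varphi_l\in\Phi_m$ are pairwise disjoint, then
\begin{equation}\label{eq:lower}
\sum_l\|M_{\varphi_l}v\|\leq c_{m+1}^{-1}\|v\|\quad(v\in V_q),\qquad\sum_lN(\varphi_l)\leq c_{m+1}^{-1}\Var(\gamma).
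\end{equation}

\begin{lemma}\label{lem:small}
For $\chi\in\Phi$ and $0<r<1$, the function $\chi$ belongs to the $N$-closure $\mathcal E$ of $\operatorname{span}\{\chi\varphi:\varphi\in\Phi,\ \diam\supp\varphi\leq2r\}$.
\end{lemma}

\begin{proof}
We prove the following by induction on $\lambda\leq\kappa$: if $0<\rho<r$, $\varphi\in\Phi$ and $\supp\varphi\sbs\{d_\lambda\leq\rho\}$, then $\chi\varphi\in\mathcal E$. The lemma is the case $\lambda=\kappa$, $\varphi=\mathbf 1$. For $\lambda=0$ we have $\varphi=0$.

Let $\lambda>0$. Choose rationals $\rho<a<b<c<r$, and write $\varphi_\xi:=\varphi_\xi^{b,c}$ and $\varphi_\xi':=\varphi_\xi^{a,b}$. By the inductive hypothesis, $\chi\varphi\varphi_\xi\in\mathcal E$ for all $\xi<\lambda$.

If $\lambda=\xi+1$, then $d_{\xi+1}\leq\rho<d_\xi$ on the support of $\varphi(1-\varphi_\xi)$. This support is thus contained in $B_\rho(p_\xi)$, and so $\chi\varphi\in\mathcal E$.

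Suppose $\lambda$ is a limit ordinal and $\chi\varphi\notin\mathcal E$. Then there is $\beta>0$ with $N(\chi\varphi(1-\varphi_\xi))>\beta$ for all $\xi<\lambda$. The functions
$$\psi_{\xi,\eta}:=\chi\varphi(1-\varphi_\xi)\varphi_\eta'$$
all belong to one $\Phi_m$, with $m\geq j$. For $x\in\supp\varphi$, we have $\varphi_\eta'(x)=1$ for all sufficiently large $\eta<\lambda$. Hence $M_{\psi_{\xi,\eta}}\to M_{\chi\varphi(1-\varphi_\xi)}$ as $\eta\uparrow\lambda$, pointwise on $\LFf(X)$. By \eqref{eq:lower}, the convergence holds pointwise on all of $V_q$.

Variation is lower semicontinuous under pointwise convergence. So we can choose $\xi_1<\xi_2<\dots<\lambda$ with $N(\psi_{\xi_n,\xi_{n+1}})>\beta$ for all $n$. On the support of $\psi_{\xi_n,\xi_{n+1}}$ we have $d_{\xi_{n+1}}<b<d_{\xi_n}$, so these functions are pairwise disjoint. This contradicts \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(a)]
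Let $\eps>0$, $\chi_0:=\mathbf 1$ and $A_0:=X$. Applying Lemma \ref{lem:small} term by term, we find recursively $\chi_n\in\operatorname{span}\Phi$ and sets $A_n\sbs A_{n-1}$ such that
\begin{itemize}
\item $N(\chi_n-\chi_{n-1})\leq2^{-n}\eps$;
\item $\chi_n$ is a linear combination of finitely many members of $\Phi$, whose supports have diameter at most $1/n$ and union $A_n$.
\end{itemize}
The Lipschitz curves $M_{\chi_n}\gamma$ converge in variation to an absolutely continuous curve $\gamma_\infty$, and $\Var(M_{\mathbf 1}\gamma-\gamma_\infty)\leq\eps$.

The image of $M_{\chi_n}\gamma$ is compact and lies in the closure of $\LFf(A_n)$ in $V_{q_j}$. It is therefore within $1/n$ of $\LFf(F_n)$ for some finite set $F_n\sbs A_n$. For each $m$, all but finitely many points of $\bigcup_nF_n$ lie in $A_m$. So this union is totally bounded, and its closure $K$ is compact.

The curve $\gamma_\infty$ takes values in the closure of $\LFf(K)$ in $V_{q_j}$, which has the RNP. Hence $\gamma_\infty$ is representable. Since $\eps$ was arbitrary, $M_{\mathbf 1}\gamma$ is representable too.
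\end{proof}

\section{Local Embeddability}
In this section we glue local embeddings with an arbitrarily small loss of distortion. We then show that a uniform bound on the local distortions is necessary.

\begin{theorem}\label{thm:local}
If $X$ is complete and locally separable, then
$$\crnp(X)=\sup_{p\in X}\ \lim_{r\to0}\crnp(B_r(p)).$$
\end{theorem}

\begin{proof}
The inequality $\geq$ is clear. Let $D<\infty$ exceed the right side, and let $0<\eps\leq1/2$. By Lemma \ref{lem:partition}(ii), there are Lipschitz functions $\theta_\alpha:X\to[0,1]$ with the following properties. Their supports $U_\alpha$ are bounded and locally finite. The interiors $O_\alpha$ of the sets $\{\theta_\alpha=1\}$ cover $X$. For each $\alpha$, there is a map $h_\alpha$ from $U_\alpha$ into an RNP space $Y_\alpha$ satisfying \eqref{eq:distortion}.

\emph{Small distances.} Fix $\alpha$ and choose $s=s_\alpha\in(0,1]$ with $s\,\Lip(\theta_\alpha)\leq\eps$. Let $\mathcal G_\alpha$ be the set of $g\in B_{\Lip_0(X)}$ that agree on $U_\alpha$ with $y^*\circ h_\alpha+\mathrm{const}$ for some $y^*\in B_{Y_\alpha^*}$. By McShane's extension theorem, every $y^*$ occurs. Let $g\mapsto\tilde g$ be given by Lemma \ref{lem:approx} with $r\equiv\eps s$. For $g\in\mathcal G_\alpha$ set
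$$f_{\alpha,g}:=\theta_\alpha\,e^{i\tilde g/s}\big(s+i(g-\tilde g)\big)=\theta_\alpha\,se^{ig/s}R\Big(\frac{g-\tilde g}{s}\Big),$$
where $R(v):=e^{-iv}(1+iv)$. For $|v|\leq\eps$ we have $|R'(v)|\leq\eps$ and $|R(v)-1|\leq\eps^2/2$. Thus $se^{ig/s}R((g-\tilde g)/s)$ is bounded by $2s$, and it differs from $se^{ig/s}$ by a $4\eps$-Lipschitz function. It follows that $f_{\alpha,g}$ is $(1+6\eps)$-Lipschitz. It also follows that, for $x,x'\in O_\alpha$ with $d(x,x')\leq\eps s_\alpha$,
\begin{equation}\label{eq:smallscale}
\sup_{g\in\mathcal G_\alpha}|\Delta f_{\alpha,g}|\geq\big((1-\eps)D^{-1}-4\eps\big)d(x,x').
\end{equation}

\emph{Large distances.} The function
$$\lambda(x):=\sup_\alpha\min\{\eps s_\alpha,\dist(x,X\setminus O_\alpha)\}$$
is positive and $1$-Lipschitz. If $d(x,x')<\lambda(x)$, then \eqref{eq:smallscale} applies for some $\alpha$. Let $g\mapsto\hat g$ be given by Lemma \ref{lem:approx} with $r=\eps\lambda$. If $d(x,x')\geq\lambda(x)$, then $\lambda(x')\leq2d(x,x')$, and the choice $g=d(\cdot,x)-d(0,x)$ gives $|\Delta\hat g|\geq(1-3\eps)d(x,x')$.

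Let $f$ be the map into an $\ell_\infty$-space whose coordinates are all the $f_{\alpha,g}$ and all the $\hat g$, each shifted to vanish at $0$. Then
\begin{equation}\label{eq:fbounds}
\big((1-\eps)D^{-1}-4\eps\big)d(x,x')\leq\|\Delta f\|\leq(1+6\eps)d(x,x').
\end{equation}

\emph{Factorization.} Each point has a bounded neighborhood $W$ that meets only finitely many $U_\alpha$, and on which the $\hat g$ and the relevant $\tilde g$ have finitely many restrictions. On $W$, each $f_{\alpha,g}$ that does not vanish identically has the form $A+B\cdot(y^*\circ h_\alpha+c)$. Here $A$ and $B$ come from a finite list of bounded Lipschitz functions, $B$ vanishes outside $U_\alpha$, $\|y^*\|\leq1$, and $c$ ranges over a bounded set. The maps $Bh_\alpha$, extended by zero, are Lipschitz on $W$.

Consequently $f|_W=Q\circ h+\mathrm{const}$, where $Q$ is bounded and linear, and $h$ is a Lipschitz map into a finite direct sum of copies of $\R$ and of the $Y_\alpha$. Let $T$ be the linearization of $f$. We have shown that $T$ factors through an RNP space on the closed span of $\{\delta_x-\delta_{x'}\}_{x,x'\in W}$. This span has codimension at most one in $\LF(W)$, so condition (b) of Theorem \ref{thm:factor} holds.

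Therefore $T=Q'S$, where $S$ maps into an RNP space $Y$. Give $Y$ the equivalent norm $\|Q'y\|+\eta\|y\|$ with $\eta\|S\|\leq\eps$. Then $x\mapsto S\delta_x$ satisfies \eqref{eq:fbounds} with $7\eps$ in place of $6\eps$. Letting $\eps\to0$ gives $\crnp(X)\leq D$.
\end{proof}

\begin{prop}\label{prop:proper}
There is a proper metric space $X$ with $\crnp(X)=\infty$, all of whose bounded subsets biLipschitz embed into $\R^2$.
\end{prop}

\begin{proof}
Let $s_n:=4^{-n}$ and $\psi_n(t):=\dist(t,2s_n\Z)$. For $L\in\N$, let $K_L$ be $[0,1]\times\{0,1\}^\N$ with the distance between $(t,c)$ and $(t',c')$ given by
$$\max\Big\{|t-t'|,\ L^{-1}\sup_ns_n|c_n-c_n'|,\ \sup_n|c_n\psi_n(t)-c_n'\psi_n(t')|\Big\}.$$
The map $(t,c)\mapsto(t,\sum c_ns_n)$ is a biLipschitz embedding of $K_L$ into $\R^2$. We claim that $\crnp(K_L)\geq L$. Given the claim, let $X$ be the disjoint union of the $K_L$, with distance $|L-L'|$ between points of $K_L$ and $K_{L'}$.

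Let $h$ map $K_L$ into an RNP space and satisfy \eqref{eq:distortion}. Write $s=s_n$ and
$$m(t,c):=\big\|h(t,c)-\tfrac12\big(h(t-s,c)+h(t+s,c)\big)\big\|.$$
Let $t$ be an odd multiple of $s$, and let $c'$ be $c$ with its $n$th digit changed. The distance from $(t,c)$ to $(t,c')$ is $s$, while the corresponding distances at $t\pm s$ are $s/L$. Hence $s/D\leq s/L+m(t,c)+m(t,c')$. Sum over the $1/(2s)$ values of $t$ and average over $c$. This gives
$$\frac1{2D}-\frac1{2L}\leq\int\!\!\int_0^{1-s}\|\partial_th(t+s,c)-\partial_th(t,c)\|\,dt\,dc.$$
The right side tends to $0$ as $n\to\infty$, by continuity of translation in $L_1$ and dominated convergence. So $D\geq L$.
\end{proof}

\section{Embeddability Is Not Compactly Determined}\label{sec:compact}
\begin{theorem}\label{thm:compact}
For every $\eps>0$ there is a complete separable metric space $X$ with $\crnp(X)=\infty$ and $\crnp(K)\leq1+\eps$ for every compact $K\sbs X$.
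\end{theorem}

We construct a space $X$ depending on a parameter $\alpha\in(0,1/8]$. The theorem follows from Propositions \ref{prop:upper} and \ref{prop:lower} by taking $\alpha$ small.

Here is the idea. One can move in $X$ along a Banach space $P$, or along certain flow lines. The two motions fail to commute, and at scale $s_j$ the discrepancy is a rotation of a circle of size $s_j$. An embedding must therefore bend one of the two motions at that scale. Differentiability prevents it from bending a flow line at all small scales. The circles are only visible near certain sets $E_k\sbs P$. Curves essentially avoid any compact part of $E_k$, so over a compact set it is harmless to bend the motion along $P$ there. The whole of $E_k$, however, contains arbitrarily fine chains of bounded length, and bending along these contradicts the RNP.

\subsection{The Space}
Write $\ex(u):=e^{2\pi iu}$, and let $|u|$ denote the distance to $0$ when $u$ lies in a circle $\R/s\Z$. Fix a sequence of positive integers $k_j\leq j$, $j\geq1$, that takes every value infinitely often. We will choose scales $s_j\leq4^{-j}$ that are powers of $2$. Put
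$$\Psi_j(u):=\alpha s_j\cos(\pi u/s_j).$$
Then $|\Psi_j'|\leq\pi\alpha\leq1/2$ and $|\Psi_j''|\leq2/s_j$, and the period of $\Psi_j$ divides $2^{-k_j}$.

\begin{lemma}\label{lem:F}
Given $s_j$, there are $r_j>0$ and a smooth map $F_j(\tau,t,y)$ from $\R\times(\R/2^{-k_j}\Z)\times(\R/s_j\Z)$ into a Euclidean space, injective in $y$, with the following properties.
\begin{enumerate}
\item[(i)] $F_j$, $\partial_\tau F_j$ and $(\partial_t-\Psi_j'(\tau+t)\partial_y)F_j$ have norm at most $2^{-j}$.
\item[(ii)] Let $z:=y+\Psi_j(\tau+t)$. If two points have the same $\tau$ and satisfy $|\Delta t|+|\Delta F_j|\leq\rho\leq r_j$, then $|\Delta z|\leq2^{-j}\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta:=2^{-j-1}$. Choose finitely many smooth $2s_j$-periodic functions $\chi_l$ with $\sum\chi_l^2=1$, and rationals $c_l$ with $|\Psi_j'-c_l|\leq\eta^2/4$ on $\supp\chi_l$. Let $F_j$ have the coordinates
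$$\frac{\chi_l(\tau+t)}{2\pi N\eta}\,\ex\big(N(y+c_lt)\big)\qquad\text{and}\qquad\frac{\eta s_j}{2\pi}\,\ex(y/s_j),$$
where $N$ is a large integer for which they are well defined. The last coordinate gives injectivity in $y$. The three quantities in (i) are at most $\eta+O(1/N)$, so (i) holds for large $N$. Moreover, $|\partial_yF_j|\geq1/\eta$.

For (ii), slide one point along the vector field in (i) until the two $t$-coordinates agree. This preserves $z$ and changes $F_j$ by at most $|\Delta t|$. We may thus assume that the points differ only in $y$ and that $|\Delta F_j|\leq\rho$. The map $F_j$ is periodic in $\tau$. By compactness and injectivity, $|\Delta y|$ is then as small as we like when $r_j$ is small. By uniform continuity of $\partial_yF_j$, this gives $|\Delta F_j|\geq|\Delta y|/(2\eta)=2^j|\Delta z|$.
\end{proof}

Choose $s_j$, and then $F_j$ and $r_j$, recursively so that
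\begin{equation}\label{eq:scales}
s_j\leq4^{-j},\qquad s_j\leq2^{-j}\min\{s_i,r_i\}\quad(i<j).
\end{equation}

Let $P:=\R\oplus_1\ell_1(\N\times\N)$. We write its points as $p=(\tau,w)$ and the unit vectors of the second summand as $e_{k,n}$. Define closed sets $E_k$ and cutoffs $\varphi_j$ by
$$E_k:=\Big\{p:w_{k,n}\in2^{-k-n}\Z\text{ for all }n,\quad\tau-2^k\sum_nw_{k,n}\in2^{-k}\Z\Big\},$$
$$\varphi_j(p):=\big(1-2^j\dist(p,E_{k_j})\big)_+.$$
Let $\Omega:=\prod_k(\R/2^{-k}\Z)\times\prod_j(\R/s_j\Z)$, with its Haar probability measure, and write its points as $\omega=((t_k),(y_j))$. Set $X:=P\times\Omega$. For $x=(p,\omega)$ define
$$G(x):=\Big(p,\ \big(2^{-k}\ex(2^kt_k)\big)_k,\ \big(F_j(\tau,t_{k_j},y_j)\big)_j\Big),$$
$$Y_j(x):=\varphi_j(p)\frac{s_j}{2\pi}\ex(y_j/s_j).$$
We regard $G$ as a map into the $\ell_1$-sum $\mathcal Z$ of $P$ and the Euclidean spaces that appear. The metric on $X$ is
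$$d(x,x'):=\|\Delta G\|+\sup_j|\Delta Y_j|.$$
It separates points and is continuous for the product topology. It dominates $\|\Delta p\|+\sum_k|\Delta t_k|$. Since $\Omega$ is compact and metrizable, $X$ is complete and separable. By Lemma \ref{lem:F}(i) and \eqref{eq:scales},
\begin{equation}\label{eq:horizontal}
d((p,\omega),(p',\omega))\leq3\|p-p'\|.
\end{equation}

\subsection{Compact Subsets}
Every compact subset of $X$ lies in $K\times\Omega$ for some compact convex set $K\sbs P$. Fix such a $K$, and put
$$U_j:=\{p\in K:\dist(p,E_{k_j})<2^{1-j}\}.$$
This set is open in $K$ and contains $K\cap\supp\varphi_j$.

\begin{lemma}\label{lem:flatten}
There is a set $J\sbs\N$ such that each $S_k:=\{j\notin J:k_j=k\}$ is finite and the following holds. For all $\eta\in(0,1)$ and $\delta>0$, there are $m\in\N$ and a $1$-Lipschitz function $\tau':K\to\R$ with $|\tau'-\tau|\leq\delta$ that is locally $\eta$-Lipschitz on $W_m:=\bigcup\{U_j:j\in J,\ j>m\}$.
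\end{lemma}

\begin{proof}
For $U$ open in $K$, let $\mathrm{wd}_L(U)$ be the supremum of the Lebesgue measure of $\tau(\gamma([0,1])\cap U)$ over all $L$-Lipschitz curves $\gamma:[0,1]\to K$. This quantity is countably subadditive in $U$.

For any Lipschitz curve $\gamma$ in $P$, the compact set $\tau(\gamma([0,1])\cap E_k)$ is null. Indeed, $\gamma$ is differentiable almost everywhere. The functionals $w_{k,n}$ and $\tau-2^k\sum_nw_{k,n}$ take values in discrete sets on $E_k$. So they all annihilate $\gamma'$ almost everywhere on $\gamma^{-1}(E_k)$, and hence so does $\tau$.

It follows that, for fixed $k$ and $L$, $\mathrm{wd}_L(U_j)\to0$ as $j\to\infty$ with $k_j=k$. Otherwise, by Arzel\`a-Ascoli, curves $\gamma_j$ witnessing the failure converge uniformly to some $\gamma$ along a subsequence. The sets $\tau(\gamma_j([0,1])\cap U_j)$ then eventually lie in any given neighborhood of the null set above, which is a contradiction.

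Choose $j(k)$ with $k_{j(k)}=k$ and $\mathrm{wd}_k(U_{j(k)})\leq2^{-k}$, and let $J:=\{j:j\geq j(k_j)\}$. The sets $U_j$ with a given value of $k_j$ are nested. Subadditivity and dominated convergence in $k$ therefore give $\mathrm{wd}_L(W_m)\to0$ as $m\to\infty$, for every $L$.

Take $L:=\diam(K)/\eta$, and choose $m$ with $\mathrm{wd}_L(W_m)\leq\delta$. Define
$$\tau'(p):=\inf_\gamma\Big\{\tau(\gamma(0))+\int_\gamma\big(\eta1_{W_m}+1_{K\setminus W_m}\big)\,ds\Big\},$$
where $\gamma$ ranges over the Lipschitz curves in $K$ that end at $p$. Appending segments shows that $\tau'$ is $1$-Lipschitz, and $\eta$-Lipschitz on convex subsets of $W_m$. Constant curves give $\tau'\leq\tau$. A curve of length greater than $L$ contributes at least $\tau(p)$ to the infimum. For any other curve, $\tau(p)-\tau(\gamma(0))$ is at most $\delta$ plus the length of $\gamma$ outside $W_m$. Hence $\tau'\geq\tau-\delta$.
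\end{proof}

\begin{prop}\label{prop:upper}
$\crnp(K\times\Omega)\leq(1+\pi\alpha)/(1-\pi\alpha)$.
\end{prop}

\begin{proof}
Let $m_0:=0$ and $m_1:=1$. Given $m_i$ with $i\geq1$, use Lemma \ref{lem:flatten} to find $m_{i+1}>m_i$ and a $1$-Lipschitz function $\tau_i$ on $K$ such that
$$|\tau_i-\tau|\leq2^{-m_i}s_{m_i},\qquad\tau_i\text{ is locally }2^{-i}\text{-Lipschitz on }W_{m_{i+1}}.$$
The finite sets $J_i:=J\cap(m_{i-1},m_i]$ and $S_k$ partition $\N$. Define
$$Y_j^\sharp:=Y_j\,\ex\big(\Psi_j(\tau_i(p)+t_{k_j})/s_j\big)\quad(j\in J_i),\qquad Y_j^\sharp:=Y_j\quad(j\notin J).$$
Since $|Y_j|\leq s_j/2\pi$, the numbers $|\Delta Y_j^\sharp|$ and $|\Delta Y_j|$ differ by at most $\pi\alpha\|\Delta G\|$. Therefore
\begin{equation}\label{eq:sharp}
(1-\pi\alpha)d(x,x')\leq\|\Delta G\|+\sup_j|\Delta Y_j^\sharp|\leq(1+\pi\alpha)d(x,x').
\end{equation}

We claim that $Y^\sharp=(Y_j^\sharp)_j$ is Lipschitz for the norm
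$$\|a\|_*:=\sum_i\max_{j\in J_i}|a_j|+\sum_k\max_{j\in S_k}|a_j|.$$
The claim suffices. Indeed, for $\eta>0$ the norm $\|g\|_{\mathcal Z}+\|a\|_\infty+\eta\|a\|_*$ on pairs $(g,a)$ is equivalent to that of an $\ell_1$-sum of finite dimensional spaces. We can then use the map $(G,Y^\sharp)$ and let $\eta\to0$ in \eqref{eq:sharp}. By \eqref{eq:horizontal}, we may prove the claim by varying $p$ and $\omega$ separately.

\emph{Varying $p$.} Move $p$ at unit speed along a segment in $K$, with $\omega$ fixed. Almost everywhere, the derivative of $Y_j^\sharp$ is bounded by $2^{-j}+\varphi_j(p)|\dot\tau_i|$ if $j\in J_i$, and by $2^{-j}$ if $j\notin J$. Call $i$ active at $p$ if $p\in U_j$ for some $j\in J_i$. If some $l\geq i+2$ is active, then $p\in W_{m_{i+1}}$, so $|\dot\tau_i|\leq2^{-i}$. At most two active indices $i$ have no such $l$, and for these $|\dot\tau_i|\leq1$. The derivative of $Y^\sharp$ thus has $\|\cdot\|_*$-norm at most $4$, and we integrate.

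\emph{Varying $\omega$.} Let $x,x'$ have the same $p$, and let $\rho:=d(x,x')$. Put
$$z_j:=y_j+\Psi_j(\tau+t_{k_j}),\qquad Z_j:=\varphi_j(p)\frac{s_j}{2\pi}\ex(z_j/s_j).$$
Then $|\Delta Z_j|\leq|\Delta z_j|$, and $|\Delta Z_j|$ differs from $|\Delta Y_j|$ by at most $|\Delta t_{k_j}|$. Let $j_0$ be the least index with $r_{j_0}<\rho$, or $\infty$ if there is none. We have $|\Delta z_j|\leq2^{-j}\rho$ for $j<j_0$ by Lemma \ref{lem:F}(ii), and for $j>j_0$ by \eqref{eq:scales}. If $j_0$ is finite, then $|\Delta Z_{j_0}|\leq2\rho$. Hence $\sum_j|\Delta Z_j|\leq3\rho$, and so
$$\sum_k\max_{j\in S_k}|\Delta Y_j^\sharp|\leq3\rho+\sum_k|\Delta t_k|\leq4\rho.$$
For $j\in J_i$, we have $Y_j^\sharp=Z_j\,\ex(\vartheta_j(t_{k_j})/s_j)$, where
$$\vartheta_j(t):=\Psi_j(\tau_i(p)+t)-\Psi_j(\tau+t),\qquad|\vartheta_j'|\leq2|\tau_i(p)-\tau|/s_j\leq2^{1-j}.$$
So $\sum_{j\in J}|\Delta Y_j^\sharp|\leq5\rho$. Altogether, $\|\Delta Y^\sharp\|_*\leq9\rho$.
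\end{proof}

\subsection{The Whole Space}
\begin{prop}\label{prop:lower}
$\crnp(X)=\infty$.
\end{prop}

Suppose that $h$ maps $X$ into an RNP space $V$ and satisfies \eqref{eq:distortion}. Set $\eps:=\alpha/(5D)\leq1/40$. By \eqref{eq:horizontal}, $H(p):=h(p,\cdot)$ defines a $3$-Lipschitz map into the RNP space $L_2(\Omega;V)$.

\begin{definition}
A pair $(p,p')$ in $P$ is \textbf{forward} if $\|w(p')-w(p)\|<\tau(p')-\tau(p)$. This relation is transitive. The \textbf{slope} of a forward pair is
$$m(p,p'):=\frac{H(p')-H(p)}{\tau(p')-\tau(p)}.$$
A \textbf{chain} is a finite sequence whose consecutive pairs are forward. Three points $p_{-1},p_0,p_1$ occurring in this order in a chain form a \textbf{bent triple} if their $\tau$-coordinates are equally spaced and $\|m(p_{-1},p_0)-m(p_0,p_1)\|>\eps$. The \textbf{score} of a chain is the largest proportion of its $\tau$-interval that is covered by nonoverlapping $\tau$-intervals of bent triples.
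\end{definition}

\begin{lemma}\label{lem:slice}
There is a forward pair $(a,b)$, with $\tau(a),\tau(b)$ dyadic and $w(a),w(b)$ finitely supported, such that every chain from $a$ to $b$ has score at most $2\eps$.
\end{lemma}

\begin{proof}
The set of all slopes is bounded. So it has a slice $\{\phi>\sigma-\eta\}$ of diameter at most $\eps$, where $\phi$ is a functional with supremum $\sigma$ on the slopes and $\eta>0$. By continuity, there is a pair $(a,b)$ of the stated form with $\phi(m(a,b))>\sigma-\eps\eta$.

Given nonoverlapping bent triples in a chain from $a$ to $b$, pass to the subchain formed by their points together with $a$ and $b$. Then $m(a,b)$ is the average of the consecutive slopes, weighted by $\tau$-length. The slopes outside the slice therefore have total weight at most $\eps$. One half of each bent triple has its slope outside the slice.
\end{proof}

Let $u:=(b-a)/(\tau(b)-\tau(a))$. \textbf{Fix $k$} so large that $w_{k,n}(a)=w_{k,n}(b)=0$ for all $n$, and
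\begin{equation}\label{eq:k}
\tau(a),\tau(b)\in2^{1-k}\Z,\qquad\|w(u)\|+2^{-k}<1,\qquad2^{4-k}\leq\eps/4.
\end{equation}
For each $\tau$, define a measure preserving flow $(R^\tau_\sigma)_{\sigma\in\R}$ on $\Omega$ by
$$t_k\mapsto t_k+\sigma,\qquad y_i\mapsto y_i+\Psi_i(\tau+t_k)-\Psi_i(\tau+t_k+\sigma)\quad\text{if }k_i=k,$$
with all other coordinates fixed. This flow follows the vector fields of Lemma \ref{lem:F}(i), and $\sum_{k_i=k}2^{-i}\leq2^{1-k}$. Hence the curves $\sigma\mapsto(p,R_\sigma^{\tau(p)}\omega)$ are $8$-Lipschitz, and
\begin{equation}\label{eq:flows}
d\big((p,R_\sigma^{\tau(p)}\omega),(p',R_\sigma^{\tau(p')}\omega)\big)\leq4\|p-p'\|+2^{2-k}|\sigma|.
\end{equation}
To see \eqref{eq:flows}, compare the $F_i$ by flowing back for time $\sigma$, changing $\tau$, and flowing forward. For the $Y_i$, note that the two values of $y_i$ differ by at most $|\Delta\tau|$.

For $j$ with $k_j=k$, measure the bending of the flow lines by
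$$\beta_j(p):=\frac1{s_j}\int_\Omega\Big\|h(p,\omega)-\tfrac12\sum_\pm h\big(p,R^{\tau(p)}_{\pm s_j}\omega\big)\Big\|\,d\omega.$$
Fix $p$. By the RNP, Fubini's theorem and invariance of the measure, the curve $\sigma\mapsto h(p,R_\sigma^{\tau(p)}\omega)$ is differentiable at $0$ for almost every $\omega$. By dominated convergence,
\begin{equation}\label{eq:betazero}
\beta_j(p)\to0\quad\text{as }j\to\infty,\ k_j=k,\qquad\text{for every }p\in P.
\end{equation}
By \eqref{eq:horizontal} and \eqref{eq:flows},
\begin{equation}\label{eq:betalip}
|\beta_j(p)-\beta_j(p')|\leq7\|p-p'\|/s_j+2^{2-k}.
\end{equation}

\begin{lemma}\label{lem:gadget}
Let $k_j=k$, and let $p_{-1},p_0,p_1$ be a chain in $E_k$ whose $\tau$-coordinates have spacing $s_j$. If $\beta_j\leq\eps$ at all three points, then the triple is bent.
\end{lemma}

\begin{proof}
Write $s=s_j$ and $\tau=\tau(p_0)$. Let $\omega'$ be $\omega$ with $y_j$ replaced by $y_j-4\Psi_j(\tau+t_k)$. The map $\omega\mapsto\omega'$ preserves the measure. Since $\varphi_j(p_0)=1$ and $\alpha\leq1/8$,
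$$d((p_0,\omega),(p_0,\omega'))\geq\frac s\pi\big|\sin\big(4\pi\Psi_j(\tau+t_k)/s\big)\big|\geq\frac8\pi|\Psi_j(\tau+t_k)|.$$
Integrating gives
\begin{equation}\label{eq:signal}
\int_\Omega\|h(p_0,\omega)-h(p_0,\omega')\|\,d\omega\geq\frac{16\alpha s}{\pi^2D}\geq5\eps s.
\end{equation}

For $\sigma,\sigma'\in\{\pm1\}$, compare the points
$$x_{\sigma,\sigma'}:=\big(p_\sigma,R^{\tau+\sigma s}_{\sigma's}\omega\big),\qquad x_{\sigma,\sigma'}':=\big(p_\sigma,R^\tau_{\sigma's}\omega'\big).$$
Since $\Psi_j(\cdot\pm s)=-\Psi_j$, both have $j$th coordinate $y_j-2\Psi_j(\tau+t_k)$. So they differ only in the coordinates $y_i$ with $i\neq j$ and $k_i=k$.

For such $i$, the difference is a mixed second difference of $\Psi_i$ with step $s$. It is at most $\min\{s_i,2s^2/s_i\}$, which is at most $2^{1-k}s$ by \eqref{eq:scales}. Also, both arguments of $F_i$ are reached from $(\tau,t_k,y_i)$ by one motion of duration $s$ along each of the two vector fields of Lemma \ref{lem:F}(i). So the two values of $F_i$ differ by at most $4\cdot2^{-i}s$. Hence $d(x_{\sigma,\sigma'},x_{\sigma,\sigma'}')\leq2^{4-k}s\leq\eps s/4$.

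Now pass through the following functions of $\omega$:
$$h(p_0,\omega),\qquad\tfrac12\sum_\sigma h(p_\sigma,\omega),\qquad\tfrac14\sum_{\sigma,\sigma'}h(x_{\sigma,\sigma'}),$$
$$\tfrac14\sum_{\sigma,\sigma'}h(x_{\sigma,\sigma'}'),\qquad\tfrac12\sum_{\sigma'}h(p_0,R^\tau_{\sigma's}\omega'),\qquad h(p_0,\omega').$$
Let $A:=\|m(p_{-1},p_0)-m(p_0,p_1)\|$. By invariance of the measure, the five consecutive distances in $L_1(\Omega;V)$ are at most $As/2$, $\eps s$, $\eps s/4$, $As/2$ and $\eps s$. Comparing with \eqref{eq:signal} gives $A>\eps$.
\end{proof}

\begin{definition}
A \textbf{step} is a move $p\mapsto p+2^{-n}(u+2^{-k}e_{k,n})$ with $n\geq1$, and its \textbf{duration} is $2^{-n}$. By the choice of $k$, steps are forward, preserve $E_k$, and have length less than twice their duration.

A \textbf{box} is a pair $(p,\ell)$ with $p\in E_k$ and $\ell\in\{2^{-n}:n\geq1\}$. Its \textbf{ball} is $B_{2\ell}(p)$. Its \textbf{walks} are the chains of steps that start at $p$ and have total duration $\ell$. Its \textbf{value} is the supremum of the scores of its walks. If $N$ is a power of $2$, an \textbf{$N$-piece} of $(p,\ell)$ is a box $(p',\ell/N)$ such that $p'$ is reached from $p$ by steps of total duration $i\ell/N$, for some integer $0\leq i<N$.
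\end{definition}

The ball of a piece lies in the ball of the box. Concatenating walks of $N$ successive $N$-pieces gives a walk of the box, whose score is at least the average of their scores.

\begin{lemma}\label{lem:value}
Every box has value $1$.
\end{lemma}

\begin{proof}
Fix a power of two $N\geq200/\eps$. By \eqref{eq:k} and \eqref{eq:betalip}, on the ball of a box $(p',2s_j/N)$, the function $\beta_j$ differs from $\beta_j(p')$ by at most $\eps/4$.

Let $\mathsf b$ be a box of value less than $1$. We claim that for all large $j$ with $k_j=k$, there is a box $(p',2s_j/N)$ of value less than $1$, whose ball lies in that of $\mathsf b$, and such that $\beta_j(p')\geq3\eps/4$. The claim proves the lemma. Indeed, iterating it gives nested closed balls with radii tending to $0$. At their common point, $\beta_j\geq\eps/2$ for infinitely many $j$, contrary to \eqref{eq:betazero}.

Let $v_0<1$ be the infimum of the values of the boxes whose balls lie in that of $\mathsf b$, and put $v_1:=v_0+(1-v_0)/N$. Choose one of these boxes with value less than $v_1$. For all large $j$, this box has a piece $(p,2s_j)$ of value less than $v_1$. Otherwise we could concatenate nearly optimal walks of its pieces and see that its own value is at least $v_1$.

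Suppose that every $N$-piece $(p',2s_j/N)$ of $(p,2s_j)$ with $\beta_j(p')\geq3\eps/4$ has value $1$. Let $\eta>0$ be less than the difference between $v_1$ and the value of $(p,2s_j)$. Build a walk of $(p,2s_j)$ from $N$ successive pieces, choosing in each piece a walk whose score is within $\eta$ of that piece's value.

If one of these pieces has value $1$, then the score of the walk is at least $v_1-\eta$, which is impossible. So $\beta_j<3\eps/4$ at the starting points of all $N$ pieces, and hence $\beta_j\leq\eps$ at the final point of the walk. By Lemma \ref{lem:gadget}, the first, middle and final points form a bent triple. The walk then has score $1$, which is also impossible. This proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The points $a_i:=a+i2^{1-k}u$ lie in $E_k$, and by \eqref{eq:k} one of them is $b$. From each $a_i$ preceding $b$, follow a walk of the box $(a_i,2^{-k})$ with score at least $1/2$, and then jump to $a_{i+1}$. The jump equals $2^{-k}u$ minus a vector of $\ell_1(\N\times\N)$ of norm $2^{-2k}$, so it is forward by \eqref{eq:k}. We obtain a chain from $a$ to $b$ with score at least $1/4>2\eps$. This contradicts Lemma \ref{lem:slice}.
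\end{proof}

\section{Open Questions}
Theorem \ref{thm:factor} holds for all complete metric spaces, but our way of gluing local embeddings relies on Lemma \ref{lem:approx}.

\begin{question}
Does Theorem \ref{thm:local} hold without local separability?
\end{question}

The construction in Section \ref{sec:compact} needs $\alpha>0$, so it leaves the endpoint case open.

\begin{question}
If $X$ is complete and $\crnp(K)=1$ for every compact $K\sbs X$, must $\crnp(X)$ be finite?
\end{question}

\begin{thebibliography}{99}
\bibitem{A} I. Aharoni, \emph{Every separable metric space is Lipschitz equivalent to a subset of $c_0^+$}, Israel J. Math. 19 (1974), 284--291.
\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. 375 (2022), 3529--3567.
\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz free spaces}, Studia Math. 260 (2021), 341--359.
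\bibitem{B} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. 224 (2020), 1--65.
\bibitem{CK} J. Cheeger and B. Kleiner, \emph{Differentiability of Lipschitz maps from metric measure spaces to Banach spaces with the Radon-Nikod\'ym property}, Geom. Funct. Anal. 19 (2009), 1017--1028.
\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector Measures}, Amer. Math. Soc., 1977.
\bibitem{En} R. Engelking, \emph{General Topology}, Heldermann, 1989.
\bibitem{E} P. Erd\H{o}s, \emph{The dimension of the rational points in Hilbert space}, Ann. of Math. 41 (1940), 734--736.
\bibitem{FJLPPQ} G. Flores, M. Jung, G. Lancien, C. Petitjean, A. Proch\'azka and A. Quilis, \emph{On curve-flat Lipschitz functions and their linearizations}, arXiv:2411.08369.
\bibitem{F} Z. Frol\'ik, \emph{Existence of $\ell_\infty$-partitions of unity}, Rend. Sem. Mat. Univ. Politec. Torino 42 (1984), 9--14.
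\bibitem{G} C. Gartland, \emph{Lipschitz free spaces over locally compact metric spaces}, arXiv:2004.11951.
\bibitem{GJ} N. Ghoussoub and W. B. Johnson, \emph{Counterexamples to several problems on the factorization of bounded linear operators}, Proc. Amer. Math. Soc. 92 (1984), 233--238.
\bibitem{Gu} V. Gutev, \emph{On real-valued functions of Lipschitz type}, arXiv:2411.17825.
\bibitem{K} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.
\bibitem{O} M. I. Ostrovskii, \emph{Radon-Nikod\'ym property and thick families of geodesics}, arXiv:1306.5807.
\bibitem{TU} B. Turett and J. J. Uhl, \emph{$L_p(\mu,X)$ $(1<p<\infty)$ has the Radon-Nikod\'ym property if $X$ does by martingales}, Proc. Amer. Math. Soc. 61 (1976), 347--350.
\bibitem{W} N. Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.
\end{thebibliography}

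\end{document}
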